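\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),leftmargin=1cm}

\newcommand{\V}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\restriction}}

\title{Degrees of strong unfoldability, shrewdness and Laver functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke proved that a cardinal is strongly unfoldable if and only if it is shrewd. We prove an exact level-by-level form of this theorem: an inaccessible cardinal $\kappa$ is $\theta$-strongly unfoldable if and only if $\Pi_1$-statements about $\V_\theta$ reflect below $\kappa$. In second-order terms, this is $\Pi^1_1$-reflection when $\cof(\theta)\neq\omega$, and $\Pi^1_2$-reflection when $\cof(\theta)=\omega$ and $\theta<\beth_\theta$. We then give a necessary and sufficient condition for the existence of a Laver function for strong unfoldability that anticipates all sets. Such a function exists whenever every subset of $\kappa$ lies in a set of size $\kappa$ that is ordinal definable from a fixed subset of $\kappa$. This is strictly weaker than L\"ucke's hypothesis for $\Diamond_\kappa(\Reg)$, and the bound $\kappa$ is optimal. Finally, we lower the hypothesis of his theorem on filter layered partial orders to weak compactness, which is best possible.
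\end{abstract}

\maketitle

\section{Introduction}

This note compares two hierarchies of large cardinal properties between weak compactness and subtlety. The first is due to Villaveces \cite{Vi} and is defined through embeddings of small models.

Given an inaccessible cardinal $\kappa$, a \emph{$\kappa$-model} is a transitive $\mathrm{ZF}^-$-model $M$ of size $\kappa$ with $\kappa\in M$ and ${}^{<\kappa}M\subseteq M$. For $\theta\geq\kappa$, a \emph{$(\kappa,\theta)$-embedding} of a transitive set $M$ is an elementary embedding $j:M\to N$ with critical point $\kappa$ such that $N$ is transitive, $\V_\theta\subseteq N$ and $j(\kappa)>\theta$.

\begin{definition}[Villaveces]
An inaccessible cardinal $\kappa$ is \emph{$\theta$-strongly unfoldable} if every $\kappa$-model has a $(\kappa,\theta)$-embedding.\footnote{Asking only for $j(\kappa)\geq\theta$ gives the same notion. If $M\in M'\prec\HH(\kappa^+)$ and $j:M'\to N$ satisfies $j(\kappa)=\theta$, then $M'$ contains an elementary embedding $k$ of $M$ into a transitive set with critical point $\kappa$, and $j(k)\circ(j\res M)$ is a $(\kappa,\theta)$-embedding.} It is \emph{strongly unfoldable} if this holds for all $\theta\geq\kappa$.
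\end{definition}

The second hierarchy is due to Rathjen \cite{Ra} and is defined through reflection. We state it together with its second-order variants.

\begin{definition}
Given $\theta\geq\kappa$, the cardinal $\kappa$ is \emph{$\Pi^1_n$-shrewd at $\theta$} if, whenever $A\subseteq\V_\kappa$ and $\Phi$ is a $\Pi^1_n$-sentence true in $\langle\V_\theta,\in,\kappa,A\rangle$, there are $\alpha\leq\beta<\kappa$ such that $\Phi$ is true in $\langle\V_\beta,\in,\alpha,A\cap\V_\alpha\rangle$. For $\eta>0$, it is \emph{$\eta$-shrewd} if this holds for $\theta=\kappa+\eta$ and all first-order $\Phi$. It is \emph{shrewd} if it is $\eta$-shrewd for all $\eta>0$.
\end{definition}

Here $\kappa$ and $A$ are unary predicates. Conditions such as $\alpha>\omega$, or $\alpha<\beta$ in case $\kappa<\theta$, can be built into $\Phi$. Shrewd cardinals are inaccessible by the usual argument for indescribability.

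L\"ucke \cite[Theorem 1.3]{Lu} showed that strong unfoldability and shrewdness coincide, and Bagaria and L\"ucke \cite{BL} extended this to stronger global properties. The proof in \cite{Lu} does not match individual levels: to obtain embeddings for $\V_\theta$, it reflects statements at a limit of $\beth$-fixed points above $\theta$. For $\theta<\kappa+\omega$, a matching is contained in Hauser's embedding characterization of indescribability \cite{Ha}. Related results are Miyamoto's characterization of strong unfoldability \cite{Mi} and the small-embedding characterizations of fragments of weak shrewdness in \cite[Section 5]{Lu2}. Our main result identifies every level.

\begin{theorem}\label{main}
Let $\kappa$ be inaccessible and let $\theta\geq\kappa$. Then $\kappa$ is $\theta$-strongly unfoldable if and only if, for every $\Pi_1$-formula $\varphi$ and every $A\subseteq\V_\kappa$ with $\varphi(\V_\theta,\kappa,A)$, there are $\alpha\leq\beta<\kappa$ with $\varphi(\V_\beta,\alpha,A\cap\V_\alpha)$. Moreover:
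\begin{enumerate}
\item If $\cof(\theta)\neq\omega$, then this is equivalent to $\Pi^1_1$-shrewdness at $\theta$.
\item If $\cof(\theta)=\omega$ and $\theta<\beth_\theta$, then this is equivalent to $\Pi^1_2$-shrewdness at $\theta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sandwich}
For every inaccessible $\kappa$ and every $\eta>0$,
\[
\kappa\text{ is $(\eta+1)$-shrewd}\ \Longrightarrow\ \kappa\text{ is $(\kappa+\eta)$-strongly unfoldable}\ \Longrightarrow\ \kappa\text{ is $\eta$-shrewd}.
\]
\end{corollary}

Quantifying over $\eta$ gives L\"ucke's theorem. In Section \ref{s2} we also show that neither implication can be reversed, that (i) fails at $\theta=\kappa+\omega$, and that the assumption $\theta<\beth_\theta$ cannot be removed from (ii).

Section \ref{s3} concerns guessing principles. For $S=\kappa$, the following is the notion of Laver function studied by Hamkins \cite{Ham}.

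\begin{definition}
Let $\kappa$ be inaccessible and let $S\subseteq\kappa$.
\begin{enumerate}
\item $S$ is \emph{positive} if, for all $\theta\geq\kappa$, every $\kappa$-model containing $S$ has a $(\kappa,\theta)$-embedding $j$ with $\kappa\in j(S)$.
\item A function $f:\kappa\to\V_\kappa$ \emph{anticipates} a set $x$ \emph{on $S$} if, for all $\theta\geq\kappa$, every $\kappa$-model containing $f$ and $S$ has a $(\kappa,\theta)$-embedding $j$ with $\kappa\in j(S)$ and $j(f)(\kappa)=x$.
\item A \emph{Laver function on $S$} is a function that anticipates every set on $S$.
\end{enumerate}
\end{definition}

A Laver function yields $\Diamond_\kappa(\Reg)$. D\v{z}amonja and Hamkins \cite{DH} proved that, relative to a strongly unfoldable cardinal, this principle can fail at such a cardinal while the GCH holds. L\"ucke \cite[Theorem 1.4]{Lu} proved that it holds if $\Pow(\kappa)\subseteq\HOD_z$ for some $z\subseteq\kappa$. To do so, he strengthened a result of \cite{Ham} and constructed a function that anticipates all elements of $\HOD_z$ \cite[Theorem 3.2]{Lu}. Ben-Neria and Zhang \cite[Theorem 2.18]{BZ} derive $\Diamond_\kappa$ at a weakly compact cardinal from a well-ordering with an upwards absolute definition. L\"ucke's condition is not necessary. The next theorem gives one that is both necessary and sufficient.

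\begin{theorem}\label{laver}
The following are equivalent for every inaccessible $\kappa$ and $S\subseteq\kappa$:
\begin{enumerate}
\item There is a Laver function on $S$.
\item Some function anticipates every subset of $\kappa$ on $S$.
\item There is a map $r:\Pow(\kappa)\to\Ord$ with fibres of size at most $\kappa$ such that some function anticipates the single set $r$ on $S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{od}
Let $\kappa$ be strongly unfoldable and let $z\subseteq\kappa$. Assume that every subset of $\kappa$ is an element of a set of size at most $\kappa$ that is ordinal definable from $z$. Then every positive set $S$ carries a Laver function, and $\Diamond_\kappa(S\cap\Reg)$ holds.
\end{theorem}

Proposition \ref{strict} shows that this hypothesis is strictly weaker than L\"ucke's. The bound $\kappa$ cannot be raised to $\kappa^+$ in either theorem. Indeed, in the model of \cite{DH}, the definable set $\Pow(\kappa)$ has size $\kappa^+$ and the zero function on it is anticipated. We do not settle whether the unrestricted principle $\Diamond_\kappa$ holds at every strongly unfoldable cardinal. This is a special case of an open problem on weakly compact cardinals (see \cite{BZ}).

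Section \ref{s4} deals with the \emph{filter layered} partial orders of Cox and L\"ucke \cite{CL}. They asked whether $\kappa$ must be measurable if all partial orders of size $\kappa^+$ with the $\kappa$-chain condition are layered by one normal filter. Cody \cite{Co} gave a negative answer using near supercompactness. L\"ucke \cite[Theorem 4.3]{Lu} obtained such filters for all sizes from strong unfoldability. We show that the exact assumption is weak compactness.

\begin{theorem}\label{layered}
An uncountable regular cardinal $\kappa$ is weakly compact if and only if, for every cardinal $\lambda\geq\kappa$, there is a normal filter $\mathcal F$ on $\Pow_\kappa(\lambda)$ such that:
\begin{enumerate}
\item Every partial order of size at most $\lambda$ with the $\kappa$-chain condition is $\mathcal F$-layered.
\item If $\nu<\kappa$ and $f:{}^\nu\lambda\to\lambda$, then $\{a\in\Pow_\kappa(\lambda)\mid f[{}^\nu a]\subseteq a\}\in\mathcal F$.
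\end{enumerate}
\end{theorem}

\section{Shrewdness and strong unfoldability, level by level}\label{s2}

We freely use L\'evy's theorem that $\HH(\mu)\prec_{\Sigma_1}\V$ for uncountable $\mu$. It applies to $\V_\mu$ when $\mu=\beth_\mu$.

Call a $\kappa$-model \emph{elementary} if it is an elementary submodel of $\HH(\kappa^+)$. For inaccessible $\kappa$, every element of $\HH(\kappa^+)$ lies in such a model. If $j$ is a $(\kappa,\theta)$-embedding of an elementary $\kappa$-model $M$, we write $W_j=j(\V_\kappa)$. The following facts are immediate.
\begin{enumerate}[label=(W\arabic*)]
\item $W_j$ is a transitive model of $\ZFC$ and $\V_\theta\in W_j$.
\item If $A_1,\dots,A_n\in M$ are subsets of $\V_\kappa$, then
\[
\langle\V_\kappa,\in,A_1,\dots,A_n\rangle\prec\langle W_j,\in,j(A_1),\dots,j(A_n)\rangle .
\]
In particular, $j(A_i)\cap\V_\kappa=A_i$.
\item If $M_0\in M$ is a $\kappa$-model, then $j\res M_0:M_0\to j(M_0)$ is a $(\kappa,\theta)$-embedding, because $\V_\kappa\subseteq M_0$.
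\end{enumerate}

We begin with a more general form of the first part of Theorem \ref{main}. The set $S$ shows that the two hierarchies also have the same large sets, and the predicate $B$ accommodates Rathjen's relativized shrewdness. As in \cite{Lu} and in the argument of Schindler given in \cite[Theorem 3]{DH}, the embedding is obtained by reflecting a code for its intended target.

\begin{theorem}\label{general}
Let $\kappa$ be inaccessible, $\theta\geq\kappa$, $S\subseteq\kappa$ and $B\subseteq\V_\theta$. The following are equivalent:
\begin{enumerate}
\item Every $\kappa$-model containing $S$ and $B\cap\V_\kappa$ has a $(\kappa,\theta)$-embedding $j$ with $\kappa\in j(S)$ and $j(B\cap\V_\kappa)\cap\V_\theta=B$.
\item If $\varphi$ is a $\Pi_1$-formula, $A\subseteq\V_\kappa$ and $\varphi(\V_\theta,B,\kappa,A)$ holds, then there are $\alpha\in S$ and $\alpha\leq\beta<\kappa$ with $\varphi(\V_\beta,B\cap\V_\beta,\alpha,A\cap\V_\alpha)$.
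\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\varphi$ and $A$ be as in (ii). Apply (i) to an elementary $\kappa$-model containing $A$, $S$ and $B\cap\V_\kappa$. The sets $\V_\theta$, $B$, $\kappa$ and $A$ belong to $W_j$, and $\varphi(\V_\theta,B,\kappa,A)$ holds there by downward absoluteness. Hence $\kappa$ and $\theta$ witness in $W_j$ that there are $\alpha\in j(S)$ and $\beta\geq\alpha$ with
\[
\varphi(\V_\beta,\ j(B\cap\V_\kappa)\cap\V_\beta,\ \alpha,\ j(A)\cap\V_\alpha).
\]
By (W2), the conclusion of (ii) holds in $\V_\kappa$. Since $\V_\kappa\prec_{\Sigma_1}\V$, it holds in $\V$.

Now assume (ii), and suppose that the $\kappa$-model $M$ is a counterexample to (i). Fix a bijection $e:\kappa\to M$ and set $E=\{\langle\xi,\zeta\rangle\mid e(\xi)\in e(\zeta)\}$. As $\kappa$ is inaccessible, there is a club $C$ of limit ordinals $\alpha<\kappa$ with
\[
e[\alpha]\prec M,\qquad \kappa,\,S,\,B\cap\V_\kappa\in e[\alpha],\qquad e[\alpha]\cap\V_\kappa=\V_\alpha .
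\]
Put $A=(\{0\}\times E)\cup(\{1\}\times S)\cup(\{2\}\times C)$. Consider the following statement about $\alpha\leq\beta$:
\begin{quote}
The ordinal $\alpha$ is a nonzero limit and $C\cap\alpha$ is unbounded in it. Moreover, there is no transitive set $M'\cong\langle\alpha,E\cap\alpha^2\rangle$ that contains $\alpha$, $S\cap\alpha$ and $B\cap\V_\alpha$ and has an $(\alpha,\beta)$-embedding $i$ with $\alpha\in i(S\cap\alpha)$ and $i(B\cap\V_\alpha)\cap\V_\beta=B\cap\V_\beta$.
\end{quote}
This is a $\Pi_1$-statement about $\V_\beta$, $B\cap\V_\beta$, $\alpha$ and $A\cap\V_\alpha$. It holds for $\kappa$ and $\theta$, because $M$ is the only transitive set isomorphic to $\langle\kappa,E\rangle$. So it holds for some $\alpha\in S$ and $\alpha\leq\beta<\kappa$, and then $\alpha\in C$.

Let $i:M'\to M$ invert the transitive collapse of $e[\alpha]$. The collapse is the identity on $\V_\alpha$, and it sends each $X\in e[\alpha]$ with $X\subseteq\V_\kappa$ to $X\cap\V_\alpha$. Thus $i$ has critical point $\alpha$, and
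\[
i(\alpha)=\kappa>\beta,\qquad \alpha\in S=i(S\cap\alpha),\qquad i(B\cap\V_\alpha)=B\cap\V_\kappa .
\]
Since $\V_\beta\subseteq M$, this contradicts the reflected statement.
\end{proof}

To pass to second-order statements, we let second-order variables range over relations. We also fix a flat pairing function $[x,y]$, such as the Quine--Rosser pair. Every $\V_\gamma$ with $\gamma\geq\omega$ is closed under it, and it is uniformly definable over these sets.

\begin{lemma}\label{translate}
For every $\Pi_1$-formula $\varphi(v_0,\dots,v_k)$ there are a $\Pi^1_1$-sentence $\Phi_1$ and a $\Pi^1_2$-sentence $\Phi_2$ such that, for all $\beta>\omega$ and $P_1,\dots,P_k\subseteq\V_\beta$:
\begin{enumerate}
\item $\varphi(\V_\beta,\vec P)$ holds if and only if $\langle\V_\beta,\in,\vec P\rangle\models\Phi_2$.
\item If $\langle\V_\beta,\in,\vec P\rangle\models\Phi_1$, then $\varphi(\V_\beta,\vec P)$ holds. The converse is true if $\cof(\beta)\neq\omega$.
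\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_0=\V_\beta$. Call $\langle E,h\rangle$ a \emph{refutation} if $E$ is an extensional relation on $\V_\beta$, $h:\V_\beta\to\V_\beta$ is injective, and the following hold:
\begin{itemize}
\item For all $x\in\V_\beta$, the set of $E$-predecessors of $h(x)$ is $h[x]$.
\item There are $w_0,\dots,w_k$ such that the set of $E$-predecessors of $w_i$ is $h[P_i]$ and $\langle\V_\beta,E\rangle\models\neg\varphi(w_0,\dots,w_k)$.
\end{itemize}
This is a first-order property of $\langle\V_\beta,\in,\vec P,E,h\rangle$.

The statement $\varphi(\V_\beta,\vec P)$ fails if and only if it fails in some transitive set of size $|\V_\beta|$ that contains the parameters. By collapsing, this happens if and only if there is a refutation with $E$ well-founded. Let $\Phi_2$ say that every refutation is ill-founded. This proves (i).

Code a sequence $\langle x_n\mid n<\omega\rangle$ by the set $\{[n,y]\mid n<\omega,\ y\in x_n\}$. Let $\Phi_1$ say that, for every refutation, some element of $\V_\beta$ codes an $E$-descending sequence. Then $\Phi_1$ implies $\Phi_2$. If $\beta$ is a successor or has uncountable cofinality, then the code of every $\omega$-sequence of elements of $\V_\beta$ lies in $\V_\beta$, so the two sentences are equivalent.
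\end{proof}

At countable cofinality we gain a quantifier. The reason is a tree representation of $\Sigma^1_1$-statements of a well-known kind (compare \cite{CM}).

\begin{lemma}\label{tree}
Let $W$ be a transitive model of $\ZFC$ that contains $\V_\theta$ and a strictly increasing sequence $\langle\theta_n\mid n<\omega\rangle$ cofinal in $\theta$. Then $\Sigma^1_1$-statements over $\V_\theta$ with parameters in $W$ are absolute between $W$ and $\V$.
\end{lemma}

\begin{proof}
Write the statement in Skolem normal form $\exists\vec R\,\forall\vec x\,\exists\vec y\ \chi$, with $\chi$ quantifier-free. Define a tree $T$, ordered by restriction, as follows. A node on level $n$ consists of relations $\vec R$ on $\V_{\theta_n}$ and a function $k$ from the tuples $\vec x$ in $\V_{\theta_n}$ to $\omega$. We require that, whenever $m\leq n$, $\vec x$ is in $\V_{\theta_m}$ and $k(\vec x)\leq m$, some $\vec y$ in $\V_{\theta_m}$ satisfies $\chi(\vec x,\vec y)$ with respect to $\vec R$.

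The union of an infinite branch witnesses the statement. Conversely, given witnesses $\vec R$, let $k(\vec x)$ be the least $m$ such that $\V_{\theta_m}$ contains a suitable $\vec y$. The restrictions of $\vec R$ and $k$ then form a branch. All nodes lie in $\V_\theta$, so $W$ computes $T$ correctly, and ill-foundedness of $T$ is absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{general} with $S=\kappa$ and $B=\emptyset$.

A $\Pi^1_1$-statement over $\V_\beta$ is $\Pi_1$ in the parameter $\V_\beta$. So $\theta$-strong unfoldability always implies $\Pi^1_1$-shrewdness at $\theta$. Suppose conversely that $\kappa$ is $\Pi^1_1$-shrewd at $\theta$, that $\cof(\theta)\neq\omega$, and that $\varphi(\V_\theta,\kappa,A)$ holds for a $\Pi_1$-formula $\varphi$. By Lemma \ref{translate}(ii), $\Phi_1$ holds over $\V_\theta$. It reflects to some $\omega<\alpha\leq\beta<\kappa$, and this gives $\varphi(\V_\beta,\alpha,A\cap\V_\alpha)$ whatever the cofinality of $\beta$ is. This proves (i). In the same way, Lemma \ref{translate}(i) shows that $\Pi^1_2$-shrewdness at $\theta$ implies $\theta$-strong unfoldability for every $\theta$.

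Finally, let $\kappa$ be $\theta$-strongly unfoldable, where $\cof(\theta)=\omega$ and $\theta<\beth_\theta$. Let $\Phi$ be a $\Pi^1_2$-sentence true in $\langle\V_\theta,\in,\kappa,A\rangle$, and let $j$ be a $(\kappa,\theta)$-embedding of an elementary $\kappa$-model containing $A$. There is $\gamma<\theta$ with $\theta<|\V_\gamma|$. Hence $\V_\theta$ contains a well-ordering of type $\theta$ together with a cofinal $\omega$-sequence in it. It follows that $W_j$ contains a cofinal $\omega$-sequence in $\theta$.

By Lemma \ref{tree}, $\Phi$ is true in $\langle\V_\theta,\in,\kappa,j(A)\cap\V_\kappa\rangle$ from the point of view of $W_j$. By (W2), there are $\alpha\leq\beta<\kappa$ such that $\V_\kappa$ considers $\Phi$ true in $\langle\V_\beta,\in,\alpha,A\cap\V_\alpha\rangle$, and $\V_\kappa$ is correct about this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sandwich}]
The second implication holds because $\theta$-strong unfoldability implies $\Pi^1_1$-shrewdness at $\theta$. For the first, flat pairing codes relations on $\V_\beta$ by elements of $\V_{\beta+1}$. So second-order statements over $\V_\beta$ translate uniformly into first-order statements over $\V_{\beta+1}$. Reflecting these together with the existence of a largest ordinal, we see that an $(\eta+1)$-shrewd cardinal is $\Pi^1_n$-shrewd at $\kappa+\eta$ for all $n$. The case $n=2$ suffices by the previous proof.
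\end{proof}

Applied to the least cardinals with the relevant properties, the next result shows that the implications of Corollary \ref{sandwich} are strict and that Theorem \ref{main}(i) does not extend to $\theta=\kappa+\omega$.

\begin{proposition}
Let $\kappa$ be inaccessible and let $0<\eta<\kappa$.
\begin{enumerate}
\item If $\kappa$ is $(\kappa+\eta)$-strongly unfoldable, then some inaccessible $\alpha\in(\eta,\kappa)$ is $\eta$-shrewd.
\item If $\kappa$ is $(\eta+1)$-shrewd, then some $\alpha\in(\eta,\kappa)$ is $(\alpha+\eta)$-strongly unfoldable.
\item If $\kappa$ is $(\kappa+\omega)$-strongly unfoldable, then some inaccessible $\alpha<\kappa$ is $\Pi^1_1$-shrewd at $\alpha+\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a $(\kappa,\kappa+\eta)$-embedding $j$ of an elementary $\kappa$-model. The model $W_j$ computes truth in $\V_{\kappa+\eta}$ correctly, so it sees that $\kappa$ is inaccessible and $\eta$-shrewd. Now use (W2). The proof of (iii) is the same, since $W_j$ computes $\Pi^1_1$-truth over $\V_{\kappa+\omega}$ correctly by Lemma \ref{tree}.

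For (ii), note that $\alpha$-models are coded by subsets of $\alpha$. So, by Lemma \ref{translate}(i), the statement ``$\eta<\alpha$, $\beta=\alpha+\eta$ and $\alpha$ is $\beta$-strongly unfoldable'' is uniformly second-order over $\langle\V_\beta,\in,\alpha,\{\eta\}\cap\V_\alpha\rangle$. It holds of $\kappa$ and $\kappa+\eta$ by Corollary \ref{sandwich}, and it reflects by the proof of that corollary.
\end{proof}

\begin{proposition}
Assume that $\V=\LL$ and that some $\kappa_0$ is $\lambda$-strongly unfoldable for an inaccessible $\lambda>\kappa_0$. Then there are $\kappa<\theta$ with $\cof(\theta)=\omega$ such that $\kappa$ is $\theta$-strongly unfoldable but not $\Pi^1_2$-shrewd at $\theta$.
\end{proposition}

\begin{proof}
Call a pair $\kappa<\theta$ \emph{special} if $\cof(\theta)=\omega$, $\V_\theta=\LL_\theta$, and there is $\gamma>\theta$ with
\begin{equation}\tag{$*$}
\LL_\gamma\models\ZFC^-+\text{``$\theta$ is regular and $\kappa$ is $\theta$-strongly unfoldable''}.
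\end{equation}
In this case all $\kappa$-models lie in $\V_\theta$, so $\kappa$ really is $\theta$-strongly unfoldable.

Special pairs exist. Using a chain of length $\omega$, find $X\prec\LL_{\lambda^+}$ with $\kappa_0,\lambda\in X$ and $X\cap\V_\lambda=\V_\theta$ for some $\theta<\lambda$ of countable cofinality. The collapse of $X$ shows that $\langle\kappa_0,\theta\rangle$ is special.

Take a special pair $\langle\kappa,\theta\rangle$ with $\kappa$ minimal, and consider the following $\Pi_1$-statement about $\V_\theta$ and $\kappa$:
\begin{quote}
$\kappa<\theta$ and $\V_\theta=\LL_\theta$, and whenever $\LL_\delta$ is a model of $\ZFC^-$ containing a cofinal map from $\omega$ to $\theta$, some $\gamma\in(\theta,\delta)$ satisfies $(*)$.
\end{quote}
It is true, since every $\gamma$ satisfying $(*)$ is smaller than every such $\delta$. By Lemma \ref{translate}(i), its conjunction with the $\Sigma^1_1$-statement $\cof(\theta)=\omega$ is $\Pi^1_2$ over $\V_\theta$. If this conjunction reflected to $\alpha<\beta<\kappa$, then $\V=\LL$ would provide a suitable $\delta$ for $\beta$. The pair $\langle\alpha,\beta\rangle$ would then be special, contradicting the choice of $\kappa$.
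\end{proof}

\section{Laver functions anticipating all sets}\label{s3}

Our construction follows Laver's method of diagonalizing against least counterexamples \cite{La}, as do those in \cite{Ham} and \cite{Lu}. The new point is that the set to be anticipated never has to be identified. It is enough to confine the \emph{model} for which anticipation fails to a family of size $\kappa$.

Call $r$ \emph{narrow} if it is a function from a subset of $\Pow(\kappa)$ to the ordinals whose fibres have size at most $\kappa$.

\begin{lemma}\label{narrow}
Let $\kappa$ be inaccessible, $S\subseteq\kappa$ and $f:\kappa\to\V_\kappa$. Assume that every subset of $\kappa$ is in the domain of a narrow function that $f$ anticipates on $S$. Then there is a Laver function on $S$.
\end{lemma}

\begin{proof}
For inaccessible $\alpha\leq\kappa$, we code transitive sets of size $\alpha$ by subsets of $\alpha$, using G\"odel pairing and the Mostowski collapse. Given a function $h$ with domain $\alpha$, call $\langle a,\beta,x\rangle$ a \emph{failure of $h$} if:
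\begin{itemize}
\item $\beta\geq\alpha$, $x\in\V_\beta$, and $a\subseteq\alpha$ codes an $\alpha$-model $M_a$ containing $h$ and $S\cap\alpha$;
\item no $(\alpha,\beta)$-embedding $i$ of $M_a$ satisfies $\alpha\in i(S\cap\alpha)$ and $i(h)(\alpha)=x$.
\end{itemize}
The second clause is $\Pi_1$ in $\V_\beta$ and the other parameters. So, if $\mu=\beth_\mu>\beta$ and $h\in\V_\mu$, then being a failure of $h$ is absolute between $\V$ and any transitive model of $\ZFC$ that includes $\V_\mu$.

We define $g,\ell:\kappa\to\V_\kappa$ by recursion. Suppose that $\alpha<\kappa$ is inaccessible, that $f(\alpha)$ is an ordinal-valued function, and that $\ell\res\alpha$ has a failure $\langle a,\beta,x\rangle$ with $\beta<\kappa$ and $a\in\dom(f(\alpha))$. Choose such a failure with $\langle\beta,f(\alpha)(a)\rangle$ lexicographically least, and set
\[
g(\alpha)=\langle a,\beta,x\rangle,\qquad \ell(\alpha)=x .
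\]
In all other cases set $g(\alpha)=\ell(\alpha)=\emptyset$. By the absoluteness just noted, this description of $g$ and $\ell$ is a first-order property of $\langle\V_\kappa,\in,f,g,\ell,S\rangle$.

It suffices to show that $\ell$ has no failure. Suppose that it has one, and let $r$ be a narrow function, anticipated by $f$ on $S$, whose domain contains the first component of this failure. Among all failures $\langle a',\beta',x'\rangle$ of $\ell$ with $a'\in\dom(r)$, let $\langle\beta,\xi\rangle$ be the least value of $\langle\beta',r(a')\rangle$.

The fibre $\mathcal A=r^{-1}\{\xi\}$ has size at most $\kappa$. So there is an elementary $\kappa$-model $M$ containing $\mathcal A$, $f$, $g$, $\ell$ and $S$, and then $\mathcal A\subseteq M$. Fix $\theta=\beth_\theta>\beta$ and a $(\kappa,\theta)$-embedding $j$ of $M$ with $\kappa\in j(S)$ and $j(f)(\kappa)=r$.

By (W2), the value $j(g)(\kappa)$ obeys the above recursion in $W_j$, with respect to $\ell$, $S$ and $r$. The model $W_j$ is correct about all failures of $\ell$ whose second component is at most $\beta$. Therefore $j(g)(\kappa)$ is a true failure $\langle a,\beta,x\rangle$ of $\ell$ with $a\in\mathcal A$, and $j(\ell)(\kappa)=x$.

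Now $a\in M$, and so $M_a\in M$. By (W3), $j\res M_a$ is a $(\kappa,\beta)$-embedding of $M_a$. It satisfies $\kappa\in j(S)$ and $j(\ell)(\kappa)=x$, so $\langle a,\beta,x\rangle$ is not a failure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laver}]
Clearly (i) implies (ii). It implies (iii) by taking $r$ injective. Lemma \ref{narrow} shows that (iii) implies (i). If $f$ witnesses (ii), then $\alpha\mapsto\{\langle f(\alpha),0\rangle\}$ anticipates the narrow function $\{\langle a,0\rangle\}$ on $S$ for every $a\subseteq\kappa$, and the lemma applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{od}]
Order the triples $\langle\gamma,\xi,\varphi\rangle$, with $\xi<\gamma$ and $\varphi$ a formula, lexicographically. Call the position of a triple its \emph{index}. For inaccessible $\alpha\leq\kappa$ and $\gamma>\alpha$, put
\[
D_\alpha(\gamma,\xi,\varphi)=\{a\subseteq\alpha\mid\V_\gamma\models\varphi(a,z\cap\alpha,\xi)\}.
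\]
For $a\subseteq\kappa$, let $r(a)$ be the least index of a triple such that $D_\kappa(\gamma,\xi,\varphi)$ contains $a$ and has size at most $\kappa$. By our assumption and the Reflection Theorem, $r$ is defined on all of $\Pow(\kappa)$. It is clearly narrow.

For inaccessible $\alpha<\kappa$, let $f(\alpha)$ be the partial function on $\Pow(\alpha)$ obtained by evaluating the same definition in $\V_\kappa$, with $\alpha$ and $z\cap\alpha$ in place of $\kappa$ and $z$. Put $f(\alpha)=\emptyset$ for other $\alpha$.

Let $\theta>\kappa$ be a limit ordinal above the first components of all triples used by $r$. Let $j$ be any $(\kappa,\theta)$-embedding of an elementary $\kappa$-model containing $f$ and $z$. For $\gamma<\theta$, the model $W_j$ computes $D_\kappa(\gamma,\xi,\varphi)$ correctly and knows whether it has size at most $\kappa$. Triples with $\gamma\geq\theta$ have larger indices than those used by $r$. Hence $j(f)(\kappa)=r$. By (W3), $f$ anticipates $r$ on every positive set $S$, and Theorem \ref{laver} gives a Laver function $\ell$ on $S$.

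Finally, let $A\subseteq\kappa$ and let $C\subseteq\kappa$ be a club. Take an embedding $j$ of an elementary $\kappa$-model containing $\ell$, $S$, $A$ and $C$ with $\kappa\in j(S)$ and $j(\ell)(\kappa)=A$. Then $\kappa\in j(C)$ and $j(A)\cap\kappa=A$. By (W2), some regular $\alpha\in S\cap C$ satisfies $\ell(\alpha)=A\cap\alpha$.
\end{proof}

Families of size $\kappa$ arise naturally from saturated ideals. This gives a consequence in which definability is not mentioned.

\begin{corollary}
Let $\kappa$ be strongly unfoldable. If the restriction of the nonstationary ideal on $\kappa$ to some stationary set is $\kappa^+$-saturated, then every positive set carries a Laver function. In particular, $\Diamond_\kappa(\Reg)$ holds.
\end{corollary}

\begin{proof}
Let $I$ be this restriction. Choose $z\subseteq\kappa$ from which both $I$ and a bijection $e:\V_\kappa\to\kappa$ are definable. For $a\subseteq\kappa$, put $f_a(\alpha)=e(a\cap\alpha)$. Distinct sets give eventually different functions.

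The ideal $I$ is precipitous, being $\kappa$-complete and $\kappa^+$-saturated (see \cite[Chapter 22]{Je}). Let $X_\xi$ be the set of $a\subseteq\kappa$ such that some $I$-positive set forces $f_a$ to represent the ordinal $\xi$ in the generic ultrapower. The sets $X_\xi$ are ordinal definable from $z$ and cover $\Pow(\kappa)$. Witnessing conditions for distinct elements of $X_\xi$ are incompatible, so $|X_\xi|\leq\kappa$. Now apply Theorem \ref{od}.
\end{proof}

We end this section by separating our hypothesis from that of \cite[Theorem 1.4]{Lu}. The idea is to make a class of finite modifications definable without making its elements definable. For reals, this phenomenon was obtained by Kanovei and Lyubetsky \cite{KL} with a different forcing.

\begin{proposition}\label{strict}
If a strongly unfoldable cardinal is consistent, then so is a strongly unfoldable cardinal $\kappa$ with the following properties:
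\begin{enumerate}
\item Every subset of $\kappa$ lies in an ordinal definable set of size at most $\kappa$.
\item $\Pow(\kappa)\nsubseteq\HOD_z$ for every $z\subseteq\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Strongly unfoldable cardinals retain this property in $\LL$ \cite{Vi}. By the main theorem of \cite{HJ}, there is then a set-generic extension $V_0$ of $\LL$ in which $\kappa$ is strongly unfoldable and remains so after all ${<}\kappa$-closed, $\kappa^+$-preserving set forcing.

Let $g:\kappa^+\times\kappa\to2$ be $\mathrm{Add}(\kappa,\kappa^+)$-generic over $V_0$. Let $Y$ be the set of countable conditions that agree with $g$ at all but finitely many points of their domains. Fix in $V_0$ a bijection $e$ from an ordinal onto $\HH(\kappa^+)^{V_0}$. Let $Z$ be a set of ordinals that canonically codes $e^{-1}[Y]$ and the relation $\{\langle i,i'\rangle\mid e(i)\in e(i')\}$. Then $Y$ and all elements of $\HH(\kappa^+)^{V_0}$ are ordinal definable from $Z$. Finite changes of $g$ do not change $Z$.

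The GCH holds in $V_0[g]$ above some cardinal. Force over $V_0[g]$ with the usual Easton product that codes $Z$ into the continuum function above that cardinal and above $\kappa^+$. This forcing is ${\leq}\kappa^+$-closed, weakly homogeneous, and ordinal definable from $Z$. In the resulting model $V_1$, the cardinal $\kappa$ is strongly unfoldable, $Z$ is ordinal definable, and all subsets of $\kappa$ lie in $V_0[g]$.

To prove (i), let $\mathcal G$ be the set of functions $\kappa^+\times\kappa\to2$ all of whose countable restrictions lie in $Y$. It is ordinal definable in $V_1$, and it consists exactly of the finite modifications of $g$. By the $\kappa^+$-chain condition, each $a\subseteq\kappa$ equals $\dot a^g$ for a nice name $\dot a\in\HH(\kappa^+)^{V_0}$. The set $\{\dot a^{g'}\mid g'\in\mathcal G\}$ is ordinal definable and contains $a$. It has size at most $\kappa$, because $\dot a$ mentions at most $\kappa$ coordinates.

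To prove (ii), let $z=\dot z^g$, where $\dot z$ only mentions coordinates in $\xi\times\kappa$ for some $\xi<\kappa^+$. Suppose that $c=g(\xi,\cdot)$ is ordinal definable from $z$ in $V_1$. By homogeneity, it is ordinal definable from $z$ and $Z$ in $V_0[g]$. Some condition $p\subseteq g$ forces that a particular such definition defines the $\xi$-th column of the generic function. Obtain $g'$ from $g$ by changing one value $g(\xi,i)$ with $\langle\xi,i\rangle\notin\dom(p)$. Then $g'$ is generic, extends $p$, and yields the same model and the same sets $z$ and $Z$. But its $\xi$-th column differs from $c$, a contradiction.
\end{proof}

\section{Filter layeredness at weakly compact cardinals}\label{s4}

We recall the relevant notions from \cite{CL}. A suborder of a partial order $\PP$ is \emph{regular} if incompatible conditions of the suborder are incompatible in $\PP$ and its maximal antichains are maximal in $\PP$. Given a normal filter $\mathcal F$ on $\Pow_\kappa(\lambda)$, a partial order $\PP$ of size at most $\lambda$ is \emph{$\mathcal F$-layered} if, for every surjection $s:\lambda\to\PP$, the set of $a$ such that $s[a]$ is a regular suborder belongs to $\mathcal F$. A partial order is \emph{$\kappa$-stationarily layered} if its regular suborders of size less than $\kappa$ form a stationary set.

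Cox and L\"ucke proved that $\mathcal F$-layered partial orders are $\kappa$-stationarily layered \cite[Lemma 3.3]{CL}. Their main theorem states that an uncountable regular $\kappa$ is weakly compact if and only if every partial order with the $\kappa$-chain condition is $\kappa$-stationarily layered. We carry out their reflection argument for all partial orders in a model at once.

Fix $\lambda\geq\kappa$ and put $\chi=(\lambda^{<\kappa})^+$. Call $X\prec\HH(\chi)$ \emph{good} if:
\begin{itemize}
\item $|X|<\kappa$, the set $\alpha=X\cap\kappa$ is an ordinal, and ${}^{<\alpha}X\subseteq X$;
\item for every partial order $\PP\in X$ with the $\kappa$-chain condition, every antichain of $\PP$ included in $X$ has size less than $\alpha$.
\end{itemize}

\begin{lemma}\label{good}
If $\kappa$ is weakly compact, then every $z\in\HH(\chi)$ belongs to a good model.
\end{lemma}

\begin{proof}
Choose $Y\prec\HH(\chi)$ of size $\kappa$ with $\kappa\cup\{z\}\cup{}^{<\kappa}Y\subseteq Y$, and a bijection $e:\kappa\to Y$. There is a club $C$ of $\alpha<\kappa$ such that $z\in e[\alpha]\prec Y$, $e[\alpha]\cap\kappa=\alpha$, and ${}^\beta(e[\beta])\subseteq e[\alpha]$ for all $\beta<\alpha$.

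Let $D$ be the set of triples $\langle\xi,\eta,\zeta\rangle$ such that $e(\xi)$ is a partial order with the $\kappa$-chain condition in which $e(\eta)$ and $e(\zeta)$ are incompatible conditions. The following true statement is $\Pi^1_1$ over $\langle\V_\kappa,\in,C,D\rangle$:
\begin{quote}
$\kappa$ is regular, $C$ is unbounded in $\kappa$, and there are no $\xi<\kappa$ and unbounded $H\subseteq\kappa$ with $\langle\xi,\eta,\zeta\rangle\in D$ for all distinct $\eta,\zeta\in H$.
\end{quote}
By $\Pi^1_1$-indescribability, it reflects to some $\alpha<\kappa$. Then $\alpha$ is a regular element of $C$, so $e[\alpha]$ is closed under sequences of length less than $\alpha$. The last clause of the reflected statement shows that $e[\alpha]$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layered}]
If the filters exist for all $\lambda$, then $\kappa$ is weakly compact by the two results of \cite{CL} quoted above.

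Conversely, let $\kappa$ be weakly compact. Let $\mathcal F$ consist of all $A\subseteq\Pow_\kappa(\lambda)$ for which there is a \emph{witness} $z\in\HH(\chi)$ such that $X\cap\lambda\in A$ for every good $X$ containing $z$. By Lemma \ref{good}, $\emptyset\notin\mathcal F$. The ordinal $\gamma<\lambda$ witnesses that $\{a\mid\gamma\in a\}\in\mathcal F$. If $z_\gamma$ is a witness for $A_\gamma$ for each $\gamma<\lambda$, then $\langle z_\gamma\mid\gamma<\lambda\rangle$ is a witness for the diagonal intersection. Intersections of fewer than $\kappa$ sets are handled in the same way, since $X\cap\kappa$ is an ordinal. So $\mathcal F$ is a normal filter.

For (ii), let $X$ be good with $\nu,f\in X$. Then $\nu<X\cap\kappa$, so every element of ${}^\nu(X\cap\lambda)$ lies in $X$, and so does its image under $f$.

For (i), let $\PP$ satisfy the $\kappa$-chain condition and let $s:\lambda\to\PP$ be onto. We may assume that the underlying set of $\PP$ is a subset of $\lambda$. Let $X$ be good with $\PP,s\in X$. By elementarity, $s[X\cap\lambda]=\PP\cap X$, and conditions incompatible in $\PP\cap X$ are incompatible in $\PP$. A maximal antichain $\mathcal A$ of $\PP\cap X$ has size less than $X\cap\kappa$, and hence belongs to $X$. If some condition of $\PP$ were incompatible with all elements of $\mathcal A$, then $X$ would contain such a condition, contradicting maximality. So $s[X\cap\lambda]$ is a regular suborder of $\PP$, and $\langle\PP,s\rangle$ is the required witness.
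\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bagaria and P. L\"ucke, \emph{Patterns of structural reflection in the large-cardinal hierarchy}, arXiv:2210.07120.

\bibitem{BZ} O. Ben-Neria and J. Zhang, \emph{Approximating diamond principles on products at an inaccessible cardinal}, arXiv:2209.04784.

\bibitem{CM} C. C. Chang and Y. N. Moschovakis, \emph{The Suslin--Kleene theorem for $V_\kappa$ with cofinality$(\kappa)=\omega$}, Pacific J. Math. 35 (1970).

\bibitem{Co} B. Cody, \emph{Characterizations of the weakly compact ideal on $P_\kappa\lambda$}, arXiv:1807.11896.

\bibitem{CL} S. Cox and P. L\"ucke, \emph{Characterizing large cardinals in terms of layered posets}, Ann. Pure Appl. Logic 168 (2017).

\bibitem{DH} M. D\v{z}amonja and J. D. Hamkins, \emph{Diamond (on the regulars) can fail at any strongly unfoldable cardinal}, Ann. Pure Appl. Logic 144 (2006), 83--95.

\bibitem{Ham} J. D. Hamkins, \emph{A class of strong diamond principles}, arXiv:math/0211419.

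\bibitem{HJ} J. D. Hamkins and T. A. Johnstone, \emph{Indestructible strong unfoldability}, Notre Dame J. Form. Log. 51 (2010).

\bibitem{Ha} K. Hauser, \emph{Indescribable cardinals and elementary embeddings}, J. Symbolic Logic 56 (1991).

\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KL} V. Kanovei and V. Lyubetsky, \emph{A definable $E_0$ class containing no definable elements}, Arch. Math. Logic 54 (2015).

\bibitem{La} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{Lu} P. L\"ucke, \emph{Strong unfoldability, shrewdness and combinatorial consequences}, Proc. Amer. Math. Soc. 150 (2022), 4005--4020.

\bibitem{Lu2} P. L\"ucke, \emph{Structural reflection, shrewd cardinals and the size of the continuum}, arXiv:2101.04552.

\bibitem{Mi} T. Miyamoto, \emph{A note on weak segments of PFA}, Proceedings of the Sixth Asian Logic Conference, World Scientific, 1998.

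\bibitem{Ra} M. Rathjen, \emph{Recent advances in ordinal analysis: $\Pi^1_2$-CA and related systems}, Bull. Symbolic Logic 1 (1995), 468--485.

\bibitem{Vi} A. Villaveces, \emph{Chains of end elementary extensions of models of set theory}, J. Symbolic Logic 63 (1998), 1116--1136.

\end{thebibliography}

\end{document}
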